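# The minimax rate of kernel entropy estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach (2022) showed that the von Neumann entropy of a kernel covariance operator can be estimated from $n$ samples with error about $\sqrt{c/n}+c\log^2 n/(\alpha n)$. Here $c$ measures the complexity of the kernel and $\alpha$ is a lower bound on the density. We show that the optimal rate is $c/(n\log n)+(\log c)/\sqrt n$, and that no assumption on the distribution is needed. This follows from upper and lower bounds for arbitrary kernels. In particular, the entropy of the second-moment matrix of any random unit vector in $\mathbb R^d$ can be estimated from $O(d/\log d)$ samples.

## 1. Setting and previous results

Let $\varphi$ be a measurable map from $\mathcal X$ to the unit sphere of a separable real Hilbert space $\mathcal H$. It defines the kernel $\langle\varphi(x),\varphi(y)\rangle$. For a probability measure $p$, put
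$$\Sigma_p=\int\varphi\varphi^*\,dp,\qquad S(p)=-\operatorname{tr}\Sigma_p\log\Sigma_p=-\sum_i\mu_i\log\mu_i ,$$
where $\mu_1\ge\mu_2\ge\cdots$ are the eigenvalues of $\Sigma_p$. The number $e^{S(p)}$ is also called the population Vendi score.

We observe $n\ge2$ i.i.d. samples from $p$. The kernel is known, and its minimax risk is
$$\mathcal R_n=\inf_{\hat S}\sup_p\mathbb E|\hat S-S(p)|.$$
Throughout, $N=\lceil n\log n\rceil$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants unless stated otherwise.

For a base probability measure $\tau$, define
$$\Lambda(t)=\sup_x\langle\varphi(x),(\Sigma_\tau+t)^{-1}\varphi(x)\rangle,\qquad c=\int_0^\infty\Lambda(t)^2dt\ \ge1 .$$
Let $\hat S_{\rm pl}$ be the entropy of the empirical covariance operator. Bach's estimation theorem [1, Proposition 7] states that, if $dp/d\tau\ge\alpha$, then
$$\mathbb E|\hat S_{\rm pl}-S(p)|\le\frac{1+c(8\log n)^2}{n\alpha}+\frac{17}{\sqrt n}\big(2\sqrt c+\log n\big).\tag{1}$$

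To my knowledge, (1) is still the best bound for general kernels. The closest other results are the following.

- Chazal, Korba and Bach [2] extend (1) to a regularized divergence, with the same dependence on $c$.
- Ospanov and Farnia [3] obtain $O(\sqrt{d/n}\,\log(nd))$ for $d$-dimensional features. Farnia, Jalali and Ospanov [4] show that $\hat S_{\rm pl}$ concentrates around its mean, which increases with $n$.
- If the features are $d$ orthonormal vectors, $S$ is the Shannon entropy. Following Valiant and Valiant [5], the rate $d/(n\log d)+(\log d)/\sqrt n$ for $n\gtrsim d/\log d$ was proved by Wu and Yang [6] and by Jiao, Venkat, Han and Weissman [7]. In this case all the $\Sigma_p$ are diagonal in a known basis.
- Chen, Gao and Wang [8] settle the problem in which one receives quantum copies of a $d$-dimensional state. That is a weaker form of access, and it requires $d^{2-o(1)}$ samples.

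## 2. New results

**Theorem 1.**

(a) If $c<\infty$, there is an estimator such that, for **every** $p$,
$$\mathbb E|\hat S-S(p)|\lesssim\frac{c}{n\log n}+\frac{\log(2c)}{\sqrt n}.$$

(b) This is optimal, even under Bach's density assumption. For $n$ larger than an absolute constant and $4\le c_0\le N$, there are a kernel on a finite set and a measure $\tau$ with $c\le c_0$ such that
$$\inf_{\hat S}\sup_{p\ge\tau/2}\mathbb E|\hat S-S(p)|\gtrsim\frac{c_0}{n\log n}+\frac{\log c_0}{\sqrt n}.$$

(c) For every $p$, the plug-in estimator satisfies
$$\mathbb E|\hat S_{\rm pl}-S(p)|\le\frac{16c}{n}+O\Big(\frac{\log(2c)}{\sqrt n}\Big).$$

Compared with (1), part (a) removes $\alpha$, replaces $\sqrt c+\log n$ by $\log(2c)$, and gains a factor $\log^3n$ in the other term. For Bach's kernel of small bandwidth $\sigma$ on a torus of fixed dimension $d$, one has $c=O(\sigma^{-d})$. His rate $\sigma^{-d/2}/\sqrt n$ thus becomes $\sigma^{-d}/(n\log n)+\log(1/\sigma)/\sqrt n$.

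The next two theorems also apply when $c=\infty$. Define the squared Kolmogorov widths
$$w_k=\inf_{\dim U<k}\ \sup_x\ \operatorname{dist}(\varphi(x),U)^2,\qquad k\ge1 .$$
An *envelope* consists of an orthonormal sequence $(e_i)$ whose closed span contains $\varphi(\mathcal X)$, and nonincreasing numbers $a_i\in[0,1]$, such that
$$\sum_{j\ge i}\langle\varphi(x),e_j\rangle^2\le a_i\quad\text{for all }x\text{ and }i.$$
Any orthonormal basis with $a_i\equiv1$ is an envelope.

**Theorem 2.**

(a) For every envelope there is an estimator such that, for every $p$,
$$\mathbb E|\hat S-S(p)|\lesssim b+\sqrt{V/n},$$
where
$$b=\sum_i\mu_i\log\Big(1+\frac{a_i}{N\mu_i}\Big),\qquad V=\sum_i\mu_i\log^2\frac{e}{\max(\mu_i,1/n)} .$$
For $a_i\equiv1$, the estimator depends only on the Gram matrix of the sample.

(b) If $\sum_k w_k/k<\infty$, the envelope can be chosen so that, for every $p$,
$$b\lesssim\sum_k\frac{w_k}{N+k},\qquad V\lesssim\min\Big\{\sum_k\frac{w_k\log(ek)}{k},\ \log^2\Big(e\sum_kw_k\Big)\Big\}.$$

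Call $x_1,\dots,x_k$ *$w$-separated* if each $\varphi(x_i)$ has squared distance at least $w$ from the span of the others.

**Theorem 3.** There is an absolute constant $C_1$ with the following property. Suppose that $n\ge C_1$, that there are $k\le N$ points which are $w$-separated, and that $w\sqrt k\ge C_1\log n$. Then
$$\mathcal R_n\gtrsim kw/N.$$
Moreover, whenever $w_k>0$, there are $k$ points which are $(w_k/2)$-separated.

**Corollary 4.** For large $n$, the following hold.

(a) For the linear kernel on the unit sphere of $\mathbb R^d$, with $2\le d\le N$,
$$\mathcal R_n\asymp \frac d{n\log n}+\frac{\log d}{\sqrt n}.$$

(b) If $w_k\asymp k^{-s}$ for some $s>0$, then $\mathcal R_n\asymp(n\log n)^{-s}+n^{-1/2}$.

(c) For the kernel $e^{-\|x-y\|}$ on $[0,1]^d$, we have $\mathcal R_n\asymp(n\log n)^{-1/d}+n^{-1/2}$.

In (b) and (c), the constants depend on the kernel.

The absolute constants below are large and have not been optimized. We do not claim that Theorems 2 and 3 match for every individual kernel.

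**Method and credit.** As in [1], we write the entropy as an integral of resolvents. Polynomials of logarithmic degree and moment-matching priors come from [6, 7]. Expanding an inverse around a pilot estimate is familiar from higher-order influence functions [9].

The estimators of [6, 7] treat each symbol separately, which is not possible when the eigenvectors are unknown. We instead precondition each resolvent with a regularizer adapted to the envelope. For the lower bound, we use priors that order the expectations of all the functions $\log(1+y/u)$ simultaneously. This lets us handle non-orthogonal features.

## 3. Proof of Theorem 2(a)

We may assume that $(e_i)$ is a basis of $\mathcal H$. Fix $p$ with $b<\infty$, and write $\Sigma=\Sigma_p$, $S=S(p)$ and
$$D(t)=\operatorname{tr}\Sigma(\Sigma+t)^{-1},\qquad\varepsilon=b+n^{-1/2}.$$
Note that $V\ge1$.

### 3.1 Scalar estimates

Suppose that $u_i\ge0$ and $\sum_{j\ge i}u_j\le a_i$. For any nonincreasing $f\ge0$,
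$$\sum_iu_if(a_i)\le\int_0^\infty f .\tag{2}$$
Indeed, $u_if(a_i)$ is at most the integral of $f$ from $\sum_{j>i}u_j$ to $\sum_{j\ge i}u_j$. This applies to $u_i=\langle\varphi(x),e_i\rangle^2$. By Ky Fan's principle, it also applies to $u_i=\mu_i$.

Since $\int_0^sD=\sum_i\mu_i\log(1+s/\mu_i)$, we have
$$S\le\int_0^sD-\log s\le S+1/s .\tag{3}$$
Also, for $0<\delta\le u$,
$$\int_0^{u/N}D\le\frac u\delta\,b+\delta\log\frac{eu}\delta .\tag{4}$$
To prove (4), bound $\log(1+\frac u{N\mu_i})$ by $\frac u\delta\log(1+\frac{a_i}{N\mu_i})$ if $a_i\ge\delta$, and by $\log(1+\frac{a_i}{N\mu_i})+\log\frac u{a_i}$ otherwise. Then apply (2) with $f(a)=\mathbf 1_{a<\delta}\log(u/a)$.

Put $t_0=1/(nN)$. Using (3), and (4) with $u=\delta=1$ and with $u=\delta=1/n$, we get
$$S\le b+1+\log N,\qquad\int_0^nD\lesssim b+\log n,\qquad\int_0^{t_0}D\le b+\frac1n .\tag{5}$$
In particular, $\hat S=0$ works for bounded $n$. From now on, $n$ is large.

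Put $\lambda=C_0(\log n)/n$, where $C_0$ is a large absolute constant fixed in §3.3. Let $\mathcal I=\int_0^\lambda D$. Taking $u=\lambda N$ and $\delta=n^{-1/4}$ in (4) gives $\mathcal I\lesssim\varepsilon\, n^{1/4}\log^2n$. Since $\varepsilon\ge n^{-1/2}$, it follows that
$$\lambda\mathcal I\lesssim\varepsilon^2n^{-1/4}\log^3n.$$
Use Cauchy–Schwarz on $[0,\lambda]$, and $D(t)\le\mathcal I/\lambda$ for $t\ge\lambda$. This yields
$$\int_0^n\sqrt{D(t)}\,\min(1,\lambda/t)\,dt\le\sqrt{\lambda\mathcal I}\,\big(1+\log(n/\lambda)\big)\lesssim\varepsilon\,n^{-1/10}.\tag{6}$$

### 3.2 The estimator

Set
$$L=\lfloor(\log n)/50\rfloor,\qquad K=3L,\qquad m=\lfloor n/(2K)\rfloor,\qquad\eta=e^{-50}/2 .$$
Split the sample into a pilot of size $\lfloor n/2\rfloor$ and $K$ blocks of size $m$, discarding the rest. Denote their empirical covariance operators by $\hat\Sigma_0$ and $\hat\Sigma_1,\dots,\hat\Sigma_K$. We have $Km\ge n/4$ and $m\lambda\ge2$.

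**The regularizer.** Let $g(s)=8\max(s^{3/4},s^{5/4})$, so that $\int_0^\infty ds/g(s)=1$. Define $\Gamma_t$ by
$$\Gamma_te_i=t(1+\gamma_i)e_i,\qquad\gamma_i=\gamma_i(t)=\mathbf 1_{t\le\lambda}\ \lambda N\,g\Big(\frac{a_i}{Nt}\Big).$$
For every $x$,
$$\langle\varphi(x),\Gamma_t^{-1}\varphi(x)\rangle\le1/\max(t,\lambda).\tag{7}$$
This is clear for $t>\lambda$. For $t\le\lambda$, apply (2) with $f(a)=[\lambda Nt\,g(a/(Nt))]^{-1}$.

**The polynomial.** Define the Fejér polynomial $F$ by
$$F(\cos\theta)=\frac{\sin^2(L\theta/2)}{L^2\sin^2(\theta/2)}=\frac1{L^2}\sum_{|j|<L}(L-|j|)\cos j\theta .$$
Then $F(1)=1$, and on $[-1,1]$ we have $0\le F(y)\le\min\{1,\,2/(L^2(1-y))\}$. Put
$$r(y)=y^LF(y)^2,\qquad P(y)=\frac{1-r(y)}{1-y}=\sum_{k=0}^{K-1}\beta_ky^k .$$
The polynomial $F$ is a convex combination of Chebyshev polynomials of degree less than $L$, so the absolute values of its coefficients sum to at most $3^L$. The number $\beta_k$ is the sum of the coefficients of $r$ of degree greater than $k$, and it equals $1$ for $k<L$. Hence
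$$|\beta_k|\le9^{\min(k,L)},\qquad\sum_{k<K}2^{k+1}|\beta_k|\le2\cdot72^L\le2n^{1/10}.\tag{8}$$

**The estimate.** For each $t$, put
$$A=\hat\Sigma_0+\Gamma_t,\qquad T_j=A^{-1/2}\hat\Sigma_jA^{-1/2},\qquad Y_j=I-tA^{-1}-T_j\qquad(1\le j\le K).$$
With block indices read cyclically in $\{1,\dots,K\}$, define
$$\hat D(t)=\frac1K\sum_{s=1}^K\sum_{k=0}^{K-1}\beta_k\operatorname{tr}(T_sY_{s+1}\cdots Y_{s+k}),\qquad\tilde S=\int_{t_0}^n\hat D(t)\,dt-\log n .$$
Let $\hat S$ be the point of $[0,1+\log N]$ nearest to $\tilde S$. If $a_i\equiv1$, then $\Gamma_t$ is scalar, so $\hat S$ depends only on the Gram matrix.

### 3.3 The pilot event

We use the following form of the matrix Bernstein inequality. Let $\psi_1,\dots,\psi_M$ be i.i.d., with $\|\psi\|^2\le\rho$ and $\mathbb E\psi\psi^*\preceq I$. If $0<\delta\le1$ and $\delta^2M\ge4\rho$, then
$$\mathbb P\Big(\Big\|\frac1M\sum_j\psi_j\psi_j^*-\mathbb E\psi\psi^*\Big\|>\delta\Big)\le8(1+\rho)\,e^{-\delta^2M/(5\rho)}.$$
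This follows from [10, Theorem 7.7.1], applied to finite-dimensional compressions, with variance bound $M\rho(\mathbb E\psi\psi^*+ee^*)$ for a unit vector $e$.

Apply it with $\psi=(\Sigma+\Gamma)^{-1/2}\varphi(X)$, $\rho=1/\lambda$ and $\delta=\eta/2$. Take $\Gamma=\lambda I$, and also $\Gamma=\Gamma_{t'}$ for each of the $O(\log n)$ values $t'=2^{-j}\lambda\ge t_0/2$ with $j\ge0$.

We have $\Gamma_{t'}\preceq2\Gamma_t$ whenever $t'\le t\le\min(2t',\lambda)$, and $\lambda I\preceq\Gamma_t$ for $t>\lambda$. Thus, if $C_0$ is large enough, with probability at least $1-1/n$,
$$(1-\eta)(\Sigma+\Gamma_t)\preceq A\preceq(1+\eta)(\Sigma+\Gamma_t)\quad\text{for all }t\ge t_0 .\tag{9}$$

In §§3.4–3.5 we condition on a pilot satisfying (9). Write
$$T=\mathbb ET_j=A^{-1/2}\Sigma A^{-1/2},\qquad Y=\mathbb EY_j=I-A^{-1/2}(\Sigma+t)A^{-1/2}.$$
By (9), $\|T\|\le2$, $\operatorname{tr}T\le2D(t)$ and $\|Y\|\le1$. For $t>\lambda$ we also have $\|Y\|\le2\eta$.

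### 3.4 Bias

Each product in $\hat D(t)$ uses distinct blocks, so $\mathbb E\hat D(t)=\operatorname{tr}TP(Y)$. Put
$$Q=A^{-1/2}(\Sigma+t)^{1/2},\qquad W=\Sigma(\Sigma+t)^{-1},$$
$$Z=(Q^*Q)^{-1}=(\Sigma+t)^{-1/2}A(\Sigma+t)^{-1/2}.$$
Then $T=QWQ^*$ and $Y=I-QQ^*$. Since $Q^*P(I-QQ^*)Q=I-r(I-Q^*Q)$, we obtain
$$D(t)-\mathbb E\hat D(t)=\operatorname{tr}W\,r(I-Z^{-1}).$$

By (9), $Z\succeq(1-\eta)I$. For $z\ge1-\eta$,
$$|r(1-1/z)|\le(2\eta)^L+f(z),\qquad f(z):=\mathbf 1_{z>1+2\eta}\min(1,4z^2/L^4).$$
Here $(2\eta)^L\lesssim1/n$, and $f$ is nondecreasing.

Put $z_i=(1+\eta)(1+\gamma_i)$, a nonincreasing sequence. If $(\Sigma+t)^{-1/2}\xi$ is orthogonal to $e_1,\dots,e_{i-1}$, then (9) gives $\langle\xi,Z\xi\rangle\le z_i\|\xi\|^2$. So the spectral projection $\mathbf 1\{Z>z_i\}$ has rank at most $i-1$.

Consequently, for $u\ge0$, the projection $\mathbf 1\{f(Z)>u\}$ has rank at most $\#\{i:f(z_i)>u\}$. Apply Ky Fan's principle to $W$ and this projection, and integrate over $u$. This gives
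$$\operatorname{tr}Wf(Z)\le\sum_i\frac{\mu_i}{\mu_i+t}\,f(z_i).$$

If $f(z_i)\ne0$, then $\gamma_i\ge\eta/2$, so $z_i\lesssim\gamma_i\lesssim L^2g(a_i/(Nt))$. Therefore
$$f(z_i)\lesssim\min\{1,(a_i/(Nt))^{3/2}\}.$$
For $\mu,s>0$,
$$\int_0^\infty\frac\mu{\mu+t}\min\{1,(s/t)^{3/2}\}\,dt\le\mu\log\Big(1+\frac s\mu\Big)+\frac{2s\mu}{\mu+s}\le3\mu\log\Big(1+\frac s\mu\Big).$$
Take $\mu=\mu_i$ and $s=a_i/N$, and sum over $i$. With (5), we get
$$\int_{t_0}^n|D-\mathbb E\hat D|\lesssim b+\frac1n\int_0^nD\lesssim\varepsilon .\tag{10}$$

### 3.5 Fluctuations

Let $\psi_t(x)=A^{-1/2}\varphi(x)$ and $\Delta_j=T_j-T$, so that $Y_j=Y-\Delta_j$. By (7), $\|\psi_t\|^2\le\rho:=1/\max(t,\lambda)$. Hence, for any fixed bounded operator $B$,
$$\mathbb E\Delta_j^2\preceq\frac\rho mT,\qquad\mathbb E(\operatorname{tr}B\Delta_j)^2\le\frac1m\mathbb E\langle\psi_t,B\psi_t\rangle^2\le\frac\rho m\operatorname{tr}BTB^* .$$
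Put $v=\min(1,\lambda/t)$, so that $v\ge2\rho/m$. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, we deduce
$$\mathbb E(\operatorname{tr}B\Delta_j)^2\le v\|B\|_2^2,\qquad\mathbb E\|B\Delta_j\|_2^2\le v\|B\|_2^2,\tag{11}$$
$$\|T\|_2^2\le4D(t),\qquad\mathbb E\|\Delta_j\|_2^2\le vD(t),\qquad\mathbb E(\operatorname{tr}\Delta_jY^k)^2\le vD(t).\tag{12}$$

Expand $(T+\Delta_s)(Y-\Delta_{s+1})\cdots(Y-\Delta_{s+k})$ into $2^{k+1}$ words.

*The trace of a word with $q\ge1$ factors $\Delta$ has second moment at most $4v^qD(t)$.*

If the only $\Delta$ is the first factor, this is the last inequality in (12). Otherwise, use cyclicity of the trace and the first inequality in (11) to remove the last $\Delta$. Then remove the other factors from right to left, using independence, $\|Y\|\le1$ and the second inequality in (11). Finally, bound the first factor by (12).

Let $\mathrm{Rem}(t)$ be the contribution to $\hat D(t)$ of the words with $q\ge1$ if $t\le\lambda$, and of the words with $q\ge2$ if $t>\lambda$. In both cases $v^{q/2}\le v$. By (8) and (6),
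$$\mathbb E\int_{t_0}^n|\mathrm{Rem}(t)|\,dt\le4n^{1/10}\int_0^n\sqrt{D(t)}\,\min(1,\lambda/t)\,dt\lesssim\varepsilon .\tag{13}$$

It remains to treat $q=1$ and $t>\lambda$. Because of the average over $s$, these words sum to $\frac1K\sum_j\operatorname{tr}H_t\Delta_j$, where
$$H_t=\sum_k\beta_k\Big(Y^k-\sum_{i+l=k-1}Y^iTY^l\Big).$$
Their integral over $t$ is therefore the centered empirical mean, over $Km$ observations, of
$$h(x)=\int_\lambda^n\langle\psi_t(x),H_t\psi_t(x)\rangle\,dt .$$

In this range, $A=\hat\Sigma_0+t$ and $Y=A^{-1/2}(\hat\Sigma_0-\Sigma)A^{-1/2}$. Since $|\beta_k|\le9^k$ and $\|Y\|\le2\eta$,
$$\|H_t-I\|\lesssim\|Y\|+\|T\|\lesssim\min(1,1/t).$$
For $t\ge1$, the integrand defining $h$ is thus $1/t+O(t^{-2})$. For $t\le1$, it is $O(\langle\varphi,(\Sigma+t)^{-1}\varphi\rangle)$ by (9). With $\chi(\mu)=\log(e/\max(\mu,1/n))$, we get
$$|h(x)-\log n|\lesssim\langle\varphi(x),\chi(\Sigma)\varphi(x)\rangle\le\|\chi(\Sigma)\varphi(x)\|.$$
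Hence $\operatorname{Var}h(X)\lesssim\operatorname{tr}\Sigma\chi(\Sigma)^2=V$, and these words contribute $O(\sqrt{V/n})$.

### 3.6 Conclusion

Combine the last bound with (3), (5), (10) and (13). For any pilot satisfying (9), the conditional expectation of $|\tilde S-S|$ is $O(b+\sqrt{V/n})$.

By (5), we always have $|\hat S-S|\le b+\min\{|\tilde S-S|,\,1+\log N\}$. Since (9) fails with probability at most $1/n$, the proof is complete. ∎

## 4. Proofs of Theorems 2(b) and 1(a)

**The bound on $b$.** For $j\ge0$, choose a subspace $U_j$ with $\dim U_j<2^j$ and
$$\sup_x\operatorname{dist}(\varphi(x),U_j)^2\le w_{2^j}+4^{-j}.$$
Apply Gram–Schmidt to $U_0,U_1,\dots$ in this order. This gives $(e_i)$ with $U_j\subset\operatorname{span}\{e_i:i<2^{j+1}\}$. The closed span contains $\varphi(\mathcal X)$, because $w_k\to0$.

Let $a_k=\sup_x\sum_{i\ge k}\langle\varphi(x),e_i\rangle^2$. Choosing $j$ with $2^{j+1}\le k<2^{j+2}$ gives
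$$a_k\le w_{\lceil k/4\rceil}+16/k^2,$$
and this also holds for $k=1$.

The $i$-th term of $b$ is at most $a_i/N$. For $i>N$, it is also at most $a_i/i+\mu_i\log(i/N)$. Moreover,
$$\sum_{i>N}\mu_i\log\frac iN\le\sum_{k\ge N}\frac1k\sum_{i>k}\mu_i\le\sum_{k\ge N}\frac{a_k}k .$$
Thus $b\le4\sum_ka_k/(N+k)\lesssim\sum_kw_k/(N+k)$, where we used $w_1=1$.

**The bound on $V$.** Splitting according to whether $\mu_i\ge i^{-2}$ gives
$$V\le\sum_i\mu_i\log^2(e/\mu_i)\lesssim\sum_i\mu_i\log^2(ei).\tag{14}$$
By Ky Fan's principle, $\sum_{i\ge k}\mu_i\le w_k$. Summation by parts now gives the first bound on $V$. The second follows from Jensen's inequality, since $\log^2(ex)$ is concave on $[1,\infty)$ and $\sum_i i\mu_i\le\sum_kw_k$. This proves Theorem 2(b).

**Theorem 1(a).** It suffices to show that
$$\sum_kw_k\le4c .\tag{15}$$
Suppose that $\Lambda(t)<k/2$. The number of eigenvalues of $\Sigma_\tau$ that are at least $t$ is at most
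$$2\operatorname{tr}\Sigma_\tau(\Sigma_\tau+t)^{-1}\le2\Lambda(t)<k.$$
Every $\varphi(x)$ has squared distance at most $2t\Lambda(t)\le kt$ from the span of the corresponding eigenvectors. Since $\Lambda$ is nonincreasing, it follows that
$$w_k\le k\,\big|\{t>0:\Lambda(t)\ge k/2\}\big|.$$
Sum over $k$ and use $\sum_{k\le2\Lambda}k\le4\Lambda^2$ to obtain (15). ∎

## 5. Proof of Theorem 3

For the last assertion, choose $k$ points whose Gram determinant is at least half its supremum. The supremum is positive because $w_k>0$. The determinant equals the determinant with $x_i$ omitted, times the squared distance from $\varphi(x_i)$ to the span of the others. Comparing with all replacements of $x_i$ shows that this squared distance is at least $w_k/2$.

### 5.1 Two priors

**Lemma 5.** For every integer $J\ge3$, there are finitely supported probability measures $\pi_0,\pi_1$ on $[0,J^2]$ with these properties:

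1. Their moments agree up to order $J$.
2. Their second moments are bounded by an absolute constant.
3. For every $u>0$,
$$\int\log(1+y/u)\,d(\pi_1-\pi_0)(y)\gtrsim\int_u^\infty e^{-3v}\,\frac{dv}v>0 .$$

*Proof.* Let $\mathcal Y=\{2,3,5\}\cup\{1^2,2^2,\dots,J^2\}$ and $\Omega(z)=z\prod_{y\in\mathcal Y}(1-z/y)$. For $y\in\mathcal Y\cup\{0\}$, put $\omega_y=1/\Omega'(y)$. Then $\omega_0=1$ and
$$\frac1{\Omega(z)}=\sum_y\frac{\omega_y}{z-y}.$$
Expanding at infinity gives $\sum_y\omega_yy^l=0$ for $0\le l\le J$.

For $1\le j\le J$,
$$\prod_{l\le J,\ l\ne j}\Big|1-\frac{j^2}{l^2}\Big|=\frac{(J-j)!\,(J+j)!}{2\,(J!)^2}\ge\frac12 .$$
The three remaining factors then give $|\omega_{j^2}|\lesssim j^{-6}$. For $y\in\{2,3,5\}$, the products $\prod_{l\le J}(1-y/l^2)$ are nonzero and have a nonzero limit, so $|\omega_y|\lesssim1$. Hence $\sum_y|\omega_y|(1+y^2)\lesssim1$.

Since $\sum_{y\in\mathcal Y}1/y<3$, taking $z=-v$ gives
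$$\sum_y\frac{\omega_y}{v+y}=\frac1{v\prod_{y\in\mathcal Y}(1+v/y)}\ge\frac{e^{-3v}}v .$$
The integral of the left side over $v\in[u,\infty)$ equals $-\sum_y\omega_y\log(1+y/u)$.

Take $\pi_0$ and $\pi_1$ to be the normalized positive and negative parts of $\omega$. These parts have the same mass, which lies between $1$ and an absolute constant. ∎

Let $x_1,\dots,x_k$ be $w$-separated. We work in the span of the vectors $\varphi_i=\varphi(x_i)$. The hypotheses force $k\ge2$. Let $\tau_0$ be the probability measure with mass $1/N$ at each of $x_1,\dots,x_{k-1}$ and the remaining mass at $x_k$.

Put $J=\lceil\log n\rceil$, and let $\zeta>0$ be a small absolute constant. Under prior $j\in\{0,1\}$, draw $y_1,\dots,y_{k-1}$ independently from $\pi_j$, and set
$$\theta_i=\frac{\zeta y_i}N,\qquad\nu=\tau_0+\sum_{i<k}\theta_i\delta_{x_i},\qquad M=\nu(\mathcal X),\qquad p=\frac\nu M .$$
The mean $\bar M$ of $M$ is the same under both priors. It lies in $[1,3/2]$ if $\zeta$ is small. With $\Sigma_\nu=M\Sigma_p$, define
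$$\Phi(\theta)=-\operatorname{tr}\Sigma_\nu\log\Sigma_\nu=MS(p)-M\log M .$$

### 5.2 The entropies differ

Fix all coordinates except $\theta_i$. Let $\Sigma'$ be the value of $\Sigma_\nu$ at $\theta_i=0$, and put $\ell_t=\langle\varphi_i,(\Sigma'+t)^{-1}\varphi_i\rangle$. By the Sherman–Morrison formula,
$$\partial_i\Phi=-1-\langle\varphi_i,(\log\Sigma_\nu)\varphi_i\rangle=-1+\int_0^\infty\Big(\frac{\ell_t}{1+\theta_i\ell_t}-\frac1{1+t}\Big)dt .$$
Hence
$$\Phi=\Phi|_{\theta_i=0}-\theta_i+\int_0^\infty\Big(\log(1+\theta_i\ell_t)-\frac{\theta_i}{1+t}\Big)dt .$$
Now change the law of $y_i$ from $\pi_0$ to $\pi_1$. The terms linear in $\theta_i$ keep their means. By Lemma 5, the mean of $\log(1+\theta_i\ell_t)$ increases for every $t$. It increases by at least a positive absolute constant whenever $\ell_t\ge N/2$.

By separation, there is a unit vector $\xi$ orthogonal to all $\varphi_l$ with $l\ne i$, such that $\langle\xi,\varphi_i\rangle^2\ge w$. By Cauchy–Schwarz, for $t\le w/N$,
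$$\ell_t\ge\frac{\langle\xi,\varphi_i\rangle^2}{\langle\xi,(\Sigma'+t)\xi\rangle}=\frac{\langle\xi,\varphi_i\rangle^2}{\langle\xi,\varphi_i\rangle^2/N+t}\ge\frac N2 .$$
Changing the $k-1$ laws one at a time therefore gives
$$\mathbb E_1\Phi-\mathbb E_0\Phi\gtrsim kw/N .\tag{16}$$

Next we bound the fluctuations. On the box $[0,\zeta J^2/N]^{k-1}$, we have $\varphi_i\varphi_i^*/N\preceq\Sigma_\nu\preceq(1+J^2)I$. By Jensen's inequality,
$$-\log(1+J^2)\le-\langle\varphi_i,(\log\Sigma_\nu)\varphi_i\rangle\le\log\langle\varphi_i,\Sigma_\nu^{-1}\varphi_i\rangle\le\log N .$$
So $|\partial_i\Phi|\lesssim\log n$. Since $\operatorname{Var}\theta_i\lesssim N^{-2}$, the Efron–Stein inequality gives
$$\operatorname{Var}\Phi\lesssim k\log^2n/N^2,\qquad\operatorname{Var}M\lesssim k/N^2 .$$
If $M\le2$, then, because $S(p)\le\log k$,
$$\big|\Phi-(\bar MS(p)-\bar M\log\bar M)\big|\le(2+\log k)\,|M-\bar M| .$$

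Put $s_j=\mathbb E_j\Phi/\bar M+\log\bar M$ and $\Delta=s_1-s_0$. By (16), $\Delta\gtrsim kw/N$. Recall that $w\sqrt k\ge C_1\log n$. For large $C_1$, Chebyshev's inequality shows that under prior $j$, with probability at least $0.9$,
$$M\le2\qquad\text{and}\qquad|S(p)-s_j|\le\Delta/4 .\tag{17}$$
Note that $M\le2$ implies $p\ge\tau_0/2$.

### 5.3 The samples do not distinguish the priors

Suppose first that we observe independent counts with laws $\mathrm{Poi}(2n\,\nu\{x_i\})$. For $i<k$, the count is the sum of a $\mathrm{Poi}(2n\theta_i)$ variable and an independent variable whose law does not depend on the prior.

We have $2n\theta_i\le4\zeta J$. Expand the Poisson probabilities in powers of $2n\theta_i$, and use the matching moments. The total variation distance between the two laws of one count is then at most
$$\sum_{l>J}\frac{(8\zeta J)^l}{l!}\le\sum_{l>J}(8e\zeta)^l\le n^{-2},$$
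if $\zeta$ is small.

The total count is at least $n$ with probability at least $1-2/n$. On this event, ordering the observations at random and keeping the first $n$ gives an i.i.d. sample from $p$. So the laws of an $n$-sample under the two priors are within total variation distance $Nn^{-2}+4/n\le0.1$.

Let $\hat S$ have risk at most $R$ over all $p\ge\tau_0/2$. Test between the priors by comparing $\hat S$ with $(s_0+s_1)/2$. By (17) and Markov's inequality, each error probability is at most $0.1+4R/\Delta$. Their sum is at least $0.9$. Hence $R\gtrsim\Delta\gtrsim kw/N$.

This proves Theorem 3, even with $p$ restricted to $p\ge\tau_0/2$. ∎

## 6. Proofs of Theorem 1(b) and Corollary 4

**Theorem 1(b).** We use two kernels.

First take $d=\lfloor c_0\rfloor$ orthonormal features, with $\tau$ uniform. Then $\Lambda(t)=1/(t+1/d)$ and $c=d$. For $s\in[1/4,1/2]$, let $p_s=(1-s)\tau+s\delta_{x_1}$, so that $p_s\ge\tau/2$. We have
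$$\Big|\frac{\partial}{\partial s}S(p_s)\Big|=\Big(1-\frac1d\Big)\log\Big(1+\frac{sd}{1-s}\Big)\gtrsim\log d,\qquad\chi^2(p_s\|p_{s'})\le6(s-s')^2 .$$
Le Cam's two-point method gives the lower bound $(\log d)/\sqrt n$, up to a constant.

If $c_0<4C_1\sqrt N\log n$, then $c_0/N\lesssim(\log c_0)/\sqrt n$, as one sees by treating $c_0\le\sqrt n$ and $c_0>\sqrt n$ separately. In this case the first kernel suffices.

Otherwise, take $N$ points with Gram matrix $(1-w)\mathbf 1\mathbf 1^\top+wI$, where $w=c_0/(4N)$. They are $w$-separated, and $\tau=\tau_0$ is uniform. The operator $\Sigma_\tau$ has one eigenvalue at most $1$, and $N-1$ eigenvalues equal to $w/N$. By symmetry, $\Lambda(t)=\operatorname{tr}\Sigma_\tau(\Sigma_\tau+t)^{-1}$. The function $t\mapsto\mu/(\mu+t)$ has $L^2$ norm $\sqrt\mu$, so
$$\sqrt c\le1+\sqrt{Nw}\le\sqrt{c_0}.$$
Section 5 with $k=N$ gives the lower bound $c_0/N$, up to a constant, over $p\ge\tau/2$. Choose whichever kernel gives the larger bound. ∎

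**Corollary 4(a).** With $a_i\equiv1$, we have $b\le d/N$, and $V\lesssim\log^2d$ by (14). The first example above gives the lower bound $(\log d)/\sqrt n$. If $\sqrt d\ge C_1\log n$, Theorem 3 with $k=d$ and $w=1$ gives $d/N$. Otherwise $d/N\lesssim n^{-1/2}$.

**Corollary 4(b).** The upper bound is Theorem 2. For $s<1/2$, the lower bound is Theorem 3 with $k=N$ and $w=w_N/2$.

For $s\ge1/2$, choose $x,y$ with non-collinear features. The function $u\mapsto S(u\delta_x+(1-u)\delta_y)$ is smooth and nonconstant on $(0,1)$. The two-point method then gives a lower bound of order $n^{-1/2}$.

**Corollary 4(c).** Here constants may depend on $d$. We have $\|\varphi(x)-\varphi(y)\|^2\le2\|x-y\|$. Using the span of the features of a grid gives $w_k\lesssim k^{-1/d}$.

On $\mathbb R^d$, the reproducing kernel Hilbert space of this kernel is the Sobolev space $H^{(d+1)/2}$. A smooth bump $f$ of height $1$ and radius $h\le1$ therefore has $\|f\|^2\lesssim1/h$. Center it at one point of a grid of spacing $h$. Then $f$ has inner product $1$ with the feature of that point, and it is orthogonal to the features of the others. So the grid is $w$-separated with $w\gtrsim h$. Conclude as in (b), using a grid with $\lfloor N^{1/d}\rfloor^d$ points. ∎

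## 7. Proof of Theorem 1(c)

Assume that $c<\infty$. Let $\hat\Sigma$ be the empirical covariance operator of the whole sample, and put
$$\ell_t(x)=\langle\varphi(x),(\Sigma+t)^{-1}\varphi(x)\rangle,\qquad h(x)=-\langle\varphi(x),(\log\Sigma)\varphi(x)\rangle .$$
Then $\mathbb Eh=S$. By (14) and (15), $\mathbb Eh^2\le\sum_i\mu_i\log^2\mu_i\lesssim\log^2(2c)$.

Let $\bar h$ be the sample mean of $h$. The difference $\bar h-\hat S_{\rm pl}$ is the quantum relative entropy of $\hat\Sigma$ with respect to $\Sigma$, so it is nonnegative. Hence
$$\mathbb E|\hat S_{\rm pl}-S|\le(S-\mathbb E\hat S_{\rm pl})+\sqrt{\mathbb Eh^2/n}.$$

Write $\varphi_1=\varphi(X_1)$. We have $\mathbb E[\hat\Sigma\mid X_1]\preceq\Sigma+\varphi_1\varphi_1^*/n$. By operator convexity of the inverse and the Sherman–Morrison formula,
$$\mathbb E\big[\langle\varphi_1,(\hat\Sigma+t)^{-1}\varphi_1\rangle\mid X_1\big]\ge\frac{\ell_t(X_1)}{1+\ell_t(X_1)/n}\ge\ell_t(X_1)-\frac{\ell_t(X_1)^2}n .$$
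Integrating over $t$ and using exchangeability gives $S-\mathbb E\hat S_{\rm pl}\le\frac1n\mathbb E\int_0^\infty\ell_t^2\,dt$. It remains to prove that, for every $p$,
$$\mathbb E\int_0^\infty\ell_t(X)^2\,dt\le16c .\tag{18}$$
We use a weighted version of the log-determinant potential argument from bandit theory [11].

For any probability measure $q$,
$$\operatorname{tr}\Sigma_q(\Sigma_q+t)^{-1}\le\operatorname{tr}(\Sigma_q+\Sigma_\tau)(\Sigma_q+\Sigma_\tau+t)^{-1}\le2\Lambda(t).$$
Integration gives
$$\log\det(I+y\Sigma_q)\le G(y):=\int_0^y\frac{2\Lambda(1/s)}s\,ds .$$
The integrand is nonincreasing, so $G(y)/y$ is nonincreasing.

For $0<u<1$, let
$$y_u(x)=\sup\{y\ge0:\langle\varphi(x),(I+y\Sigma)^{-1}\varphi(x)\rangle\ge u\}.$$
Substituting $y=1/t$ gives
$$\int_0^\infty\ell_t(x)^2dt=\int_0^\infty\langle\varphi(x),(I+y\Sigma)^{-1}\varphi(x)\rangle^2dy=\int_0^12u\,y_u(x)\,du .$$

Fix $u$, and let $0\le z(x)\le y_u(x)$ be a simple function. Let its positive values be $z_1<\dots<z_l$, taken on the sets $E_1,\dots,E_l$. Put
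$$B_j=\sum_{i\le j}z_i\int_{E_i}\varphi\varphi^*dp,$$
so that $B_0=0$ and $B_j\preceq z_j\Sigma$. By concavity of $\log\det$,
$$\log\det(I+B_j)-\log\det(I+B_{j-1})\ge\operatorname{tr}(I+B_j)^{-1}(B_j-B_{j-1})\ge u\,z_j\,p(E_j).$$
Sum over $j$. Since $B_l=(\mathbb Ez)\Sigma_q$ for some probability measure $q$, we get $u\,\mathbb Ez\le G(\mathbb Ez)$. Taking the supremum over $z$ gives
$$\mathbb E\,y_u(X)\le\big|\{y>0:G(y)/y\ge u\}\big|.$$
Finally, by Hardy's inequality,
$$\mathbb E\int_0^\infty\ell_t^2\,dt\le\int_0^\infty\Big(\frac{G(y)}y\Big)^2dy\le4\int_0^\infty\Big(\frac{2\Lambda(1/s)}s\Big)^2ds=16c .$$
This proves (18). ∎
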